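\documentclass[letterpaper,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate,1]{label={(\alph*)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{observation}[thm]{Observation}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\term}[1]{\textbf{#1}}
\DeclareMathOperator{\la}{la}

\begin{document}
\title{The Linear Arboricity Conjecture for Dense Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A linear forest is a disjoint union of paths. Akiyama, Exoo, and Harary conjectured in 1980 that the edges of a graph with maximum degree $\Delta$ can be partitioned into $\lceil(\Delta+1)/2\rceil$ linear forests. Among dense graphs, this exact bound was known for robust expanders and for regular graphs whose degree is at least about half their order. We prove it for all sufficiently large $n$-vertex graphs with $\Delta\ge\alpha n$, where $\alpha>0$ is an arbitrary constant.

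The proof starts from the way Glebov, Luria, and Simkin organize the sparse cuts of a dense regular graph into a few atoms. We color the edges between the atoms first, and then extend the coloring to the atoms one at a time.
\end{abstract}

\maketitle

\section{Introduction}

The \term{linear arboricity} $\la(G)$ of a graph $G$, introduced by Harary \cite{Har}, is the least number of linear forests into which $E(G)$ can be partitioned. If $G$ has maximum degree $\Delta$ then $\la(G)\ge\Delta/2$, and counting edges shows that the inequality is strict when $G$ is regular and nonempty. The Linear Arboricity Conjecture of Akiyama, Exoo, and Harary \cite{AEH} asserts that every graph satisfies
\[
\la(G)\le\left\lceil\frac{\Delta+1}{2}\right\rceil .
\]

Alon \cite{Alon} proved that $\la(G)=\Delta/2+o(\Delta)$. The error term was reduced in \cite{AS,FFJ}, and then to $O(\sqrt{\Delta}\log^4\Delta)$ by Lang and Postle \cite{LP}. For graphs on $n$ vertices, Christoph, Dragani\'c, Gir\~ao, Hurley, Michel, and M\"uyesser \cite{CDG} obtained the bound $\Delta/2+O(\log n)$.

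In this paper we study the exact bound for dense graphs. Glock, K\"uhn, and Osthus \cite{GKO} established it for dense quasirandom graphs and for large regular graphs of degree at least $\lfloor(n-1)/2\rfloor$. Gao and Shan \cite{GS} established it for large robust expanders of linear minimum degree, and hence for large graphs of minimum degree at least $(1/2+\eps)n$. For random graphs, see the recent work of Dragani\'c and Krivelevich \cite{DK}. For regular graphs of arbitrary linear degree, Gruslys and Letzter \cite{GL} found a single spanning linear forest with at most $n/(\Delta+1)$ paths. When $\Delta$ is odd, the conjecture asks for an entire decomposition whose forests are this good on average.

Our main result settles the conjecture for large graphs of any linear maximum degree. It assumes nothing about expansion, connectivity, or minimum degree.

\begin{thm}\label{thm:main}
For every $\alpha>0$ there is $n_0$ such that every graph $G$ with $n\ge n_0$ vertices and maximum degree $\Delta\ge\alpha n$ satisfies $\la(G)\le\lceil(\Delta+1)/2\rceil$.
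\end{thm}

\begin{cor}
Let $G$ be as in Theorem \ref{thm:main}. If $\Delta$ is odd, or if $G$ is regular, then $\la(G)=\lceil(\Delta+1)/2\rceil$.
\end{cor}

We do not resolve the conjecture for graphs of sublinear maximum degree.

For regular expanders, the conjecture follows quickly from the Hamilton decomposition theorem of K\"uhn and Osthus \cite{KO} (cf.\ \cite{GKO}). The difficulty in general is the presence of sparse cuts. Glebov, Luria, and Simkin \cite{GLS} met the same difficulty when studying perfect matchings in random subgraphs. They observed that two sparse cuts of a dense regular bipartite graph are either very close or very far apart, so that repeated intersection produces only a few atoms. Applied to the bipartite double cover, their idea divides a dense regular graph into a bounded number of expanding blocks and a sparse remainder (Lemma \ref{lem:structure}).

Two further ingredients turn this into an exact decomposition. The first is a Hamilton decomposition theorem for a block in which \emph{every} cycle must contain its own prescribed matching (Proposition \ref{prop:block}). The second is a coloring of the remainder that lets every forest end a path in every block (Claim \ref{clm:tokens}). A block may have fewer than $\Delta+1$ vertices, and then it cannot supply two path ends for each forest. We make up the shortfall with a parity argument.

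Section \ref{sec:structure} contains the structural lemma, and Section \ref{sec:expanders} collects facts about expansion. We decompose a single block in Section \ref{sec:block} and deduce Theorem \ref{thm:main} in Section \ref{sec:proof}.

\subsection{Notation}

Graphs are simple. Digraphs have no loops or parallel edges, but may have edges in both directions between two vertices. The in- and out-degrees of a digraph are its \term{semidegrees}. In a digraph, the paths of a linear forest are directed. Each has an \term{initial} and a \term{final} vertex, and an isolated vertex is both initial and final.

For vertex sets $S,T$, which may overlap, $e(S,T)$ is the number of ordered pairs $(u,v)\in S\times T$ such that $uv$ is an edge (in a digraph, an edge from $u$ to $v$). We view the pair $(S,T)$ as a bipartite graph between disjoint copies of $S$ and $T$. The \term{relative size} of $S'\subseteq S$ is $|S'|/|S|$, and similarly in $T$. The \term{relative degree} of a vertex is the relative size of its neighborhood on the opposite side.

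We write $a\ll b$ when $a$ is sufficiently small in terms of $b$. Such constants are chosen from right to left. The expression $x=y\pm z$ means $|x-y|\le z$. Asymptotics refer to $k\to\infty$, and we omit rounding where it has no effect. An event holds \term{with overwhelming probability} (\term{w.o.p.}) if it fails with probability $k^{-\omega(1)}$.

\section{A Structural Lemma}\label{sec:structure}

In this section $G=(V,E)$ is a $d$-regular graph on at most $Cd$ vertices, where $C\ge1$. A \term{cut} is a pair $(S,T)$ of subsets of $V$, and its \term{size} is
\[
c(S,T)=e(S,V\setminus T)+e(V\setminus S,T).
\]

\begin{observation}\label{obs:cut}
Every cut satisfies $c(S,T)=2e(S,V\setminus T)+d(|T|-|S|)$.
\end{observation}

\begin{proof}
We have $e(V\setminus S,T)=d|T|-e(S,T)$ and $e(S,T)=d|S|-e(S,V\setminus T)$.
\end{proof}

\begin{definition}
Let $0<\beta<1$. A pair $(S,T)$ of nonempty vertex sets in a graph or digraph is \term{$\beta$-expanding} if $e(S',T')\ge\beta|S'||T'|$ whenever the relative sizes of $S'\subseteq S$ and $T'\subseteq T$ sum to at least $1-\beta$.
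\end{definition}

\begin{lem}\label{lem:structure}
Let $f:(0,1)\to(0,1)$. There are a number $\beta$, taken from a finite set that depends only on $C$ and $f$, a partition $V=X\cup V_1\cup\dots\cup V_m$ with $m\le2C$, and an involution $i\mapsto i^*$ of $[m]$, such that the following hold.
\begin{enumerate}
\item $|X|\le f(\beta)d$.
\item Every vertex of $V_i$ has at most $f(\beta)d$ neighbors outside $V_{i^*}$.
\item Every pair $(V_i,V_{i^*})$ is $\beta$-expanding.
\end{enumerate}
\end{lem}

\begin{rmk}
The proof adapts the construction of atoms in \cite[Section 2]{GLS}. Closely related partitions were obtained by K\"uhn, Lo, Osthus, and Staden \cite{KLOS} and by Gruslys and Letzter \cite{GL}. We include the short argument to have the statement in the form we need.
\end{rmk}

A \term{paired partition} is a partition of $V$ into possibly empty classes $V_i$, together with an involution $i\mapsto i^*$. An edge is a \term{cross edge} unless it joins some $V_i$ to $V_{i^*}$. A class is \term{large} if it has more than $d/2$ vertices. The next claim is our form of the dichotomy from \cite{GLS}.

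\begin{claim}\label{clm:gap}
Suppose that a paired partition has at most $\rho d^2$ cross edges, where $\rho\le1/100$. Then a class that is not large has at most $4\rho d$ vertices, and each of them is incident to at least $d/2$ cross edges. Moreover, $V_i$ is large if and only if $V_{i^*}$ is.
\end{claim}

\begin{proof}
If $|V_i|\le d/2$, then every vertex of $V_{i^*}$ is incident to at least $d/2$ cross edges. Hence $|V_{i^*}|\le4\rho d\le d/2$. Now exchange the roles of $i$ and $i^*$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:structure}]
Set $\rho_{\lceil2C\rceil}=1/100$, and for smaller $j\ge0$ define
\[
\beta_j=\frac{\rho_{j+1}}{16C^2},\qquad \rho_j=\frac19\min\{\beta_j,f(\beta_j)\}^2 .
\]
At stage $j$ we have a paired partition with at most $\rho_jd^2$ cross edges and at least $j+1$ large classes. At stage $0$ it consists of the single class $V$.

Call a cut $(S,T)$ \term{splitting} if $c(S,T)\le\rho_{j+1}d^2/2$ and some class has at least $d/4$ vertices both inside and outside $S$. If there is such a cut, give each $v\in V_i$ the label $(i,\mathbf 1_S(v),\mathbf 1_T(v))$, and pair the label $(i,a,b)$ with $(i^*,b,a)$. This refinement creates at most $c(S,T)$ new cross edges, so there are at most $\rho_{j+1}d^2$ in total. Every old large class contains a new class of size at least $d/8$, and the class that was split contains two. By Claim \ref{clm:gap} these are large, so we have reached stage $j+1$.

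There are always fewer than $2C$ large classes. Hence at some stage $j<2C-1$ there is no splitting cut. Put $\beta=\beta_j$, and let $X$ be the set of vertices incident to more than $\sqrt{\rho_j}\,d$ cross edges. Then $|X|\le2\sqrt{\rho_j}\,d$, and $X$ contains every class that is not large. Let $V_1,\dots,V_m$ be the large classes with $X$ removed. A vertex of $V_i$ has at most $3\sqrt{\rho_j}\,d=\min\{\beta,f(\beta)\}d$ neighbors outside $V_{i^*}$. This proves (a) and (b). Counting $e(V_i,V_{i^*})$ also gives $|V_i|=|V_{i^*}|\pm\beta Cd$.

For (c), let the relative sizes of $S\subseteq V_i$ and $T\subseteq V_{i^*}$ sum to at least $1-\beta$. Put $\overline T=V_{i^*}\setminus T$, so that $|\overline T|\le|S|+2\beta Cd$. If $|S|<d/4$, every vertex of $S$ has at least $d/2$ neighbors in $T$. If $|V_i\setminus S|<d/4$, every vertex of $T$ has at least $d/2$ neighbors in $S$. In both cases $e(S,T)\ge|S||T|/(2C)$. Otherwise, since $(S,\overline T)$ is not splitting, Observation \ref{obs:cut} gives
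\[
8\beta C^2d^2<c(S,\overline T)\le2e(S,T)+4\beta Cd^2 .
\]
Thus $e(S,T)\ge\beta C^2d^2\ge\beta|S||T|$.
\end{proof}

\section{Properties of Expanding Pairs}\label{sec:expanders}

Let $(S,T)$ be $\beta$-expanding, and let $S'\subseteq S$ have relative size $x>0$. Applying the definition to $S'$ and its non-neighbors shows that the neighborhood of $S'$ has relative size at least $\min\{1,x+\beta\}$. The same holds for subsets of $T$. In particular all relative degrees are at least $\beta$, and if $|S|=|T|$ then the pair has a perfect matching by Hall's theorem. Conversely, large degrees allow us to ignore small sets.

\begin{observation}\label{obs:criterion}
Suppose that all relative degrees in $(S,T)$ are at least $4\zeta$. Suppose also that $e(S',T')\ge\zeta'|S||T|$ whenever the relative sizes of $S'$ and $T'$ are both at least $\zeta$ and sum to at least $1-\zeta$. Then $(S,T)$ is $\min\{\zeta,\zeta'\}$-expanding.
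\end{observation}

\begin{proof}
Suppose that the relative sizes sum to at least $1-\zeta$ and that of $S'$, say, is less than $\zeta$. Then $|T\setminus T'|\le2\zeta|T|$, so every vertex of $S'$ has at least $2\zeta|T|$ neighbors in $T'$.
\end{proof}

\begin{lem}\label{lem:robust}
Let $0<\beta'\ll\beta$, fix $p\in(0,1)$, and let $(S,T)$ be $\beta$-expanding with $|S|,|T|=\Theta(k)$.
\begin{enumerate}
\item\label{it:delete} Delete a subgraph whose relative degrees are at most $\beta'$, and at most a $\beta'$-fraction of the vertices on each side. The resulting pair is $\beta'$-expanding.
\item\label{it:add} Enlarge each side by at most a $\beta'$-fraction, where each new vertex is adjacent to at least a $\beta$-fraction of the old opposite side. The resulting pair is $\beta'$-expanding.
\item\label{it:edges} Retain each edge independently with probability $p$. W.o.p.\ the resulting pair is $\beta''$-expanding, where $\beta''>0$ depends only on $\beta$ and $p$.
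\item\label{it:vertices} Let $S_1\subseteq S$ and $T_1\subseteq T$ be random, with any dependence between them. Suppose that each of them either contains every vertex independently with probability $p$, or is uniform among the subsets of relative size $p$. Then w.o.p.\ $(S_1,T_1)$ is $\beta'$-expanding.
\end{enumerate}
\end{lem}

\begin{proof}
We apply Observation \ref{obs:criterion} to the new pair. In each case $S',T'$ denote subsets of the new sides whose relative sizes are at least $\zeta$ and sum to at least $1-\zeta$.

In \ref{it:delete} and \ref{it:add} the new relative degrees are at least $\beta/2$, and we take $\zeta=\beta/8$. The sets $S'\cap S$ and $T'\cap T$ have relative sizes at least $\zeta/2$ in the old pair, with sum at least $1-\beta$. They spanned at least $\beta\zeta^2|S||T|/4$ edges, of which at most $\beta'|S||T|$ were deleted.

In \ref{it:edges} take $\zeta=p\beta/8$. By Chernoff's inequality and a union bound over $2^{O(k)}$ choices, w.o.p.\ every vertex and every pair $S',T'$ retains at least a $p/2$-fraction of its edges.

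In \ref{it:vertices} take $\zeta=\beta/8$ and $\xi\ll\beta,p$. The weak regularity lemma \cite{FK} gives partitions $\{S^a\}$ of $S$ and $\{T^b\}$ of $T$ into $O_\xi(1)$ parts, and numbers $d_{ab}\in[0,1]$, such that
\[
e(Y,Z)=\sum_{a,b}d_{ab}|Y\cap S^a||Z\cap T^b|\pm\xi|S||T|
\qquad\text{for all }Y\subseteq S,\ Z\subseteq T .
\]
W.o.p.\ $S_1$ and $T_1$ contain a $p$-fraction of every part and of every neighborhood, up to $o(k)$ vertices. The new relative degrees are then at least $\beta/2$. Choose $Y\subseteq S$ and $Z\subseteq T$ that meet each part in $1/p$ times as many vertices as $S'$ and $T'$ do, up to $o(k)$. Then $e(Y,Z)\ge\beta\zeta^2|S||T|/2$, and so
\[
e(S',T')\ge p^2e(Y,Z)-3\xi|S||T|\ge\beta\zeta^2|S_1||T_1|/4. \qedhere
\]
\end{proof}

An $n$-vertex digraph is a \term{robust $(\nu,\tau)$-outexpander} if for every vertex set $S$ with $\tau n\le|S|\le(1-\tau)n$, at least $|S|+\nu n$ vertices have at least $\nu n$ in-neighbors in $S$. The first conclusion below is due to K\"uhn, Osthus, and Treglown \cite{KOT}, and the second to K\"uhn and Osthus \cite{KO}.

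\begin{thm}\label{thm:KO}
For every $\delta>0$ there is $\tau>0$ such that for every $0<\nu\le\tau$ and all sufficiently large $n$ the following holds. Every $n$-vertex robust $(\nu,\tau)$-outexpander with all semidegrees at least $\delta n$ has a Hamilton cycle. If its semidegrees are all equal, then its edges can be partitioned into Hamilton cycles.
\end{thm}

\begin{cor}\label{cor:KO}
Both conclusions of Theorem \ref{thm:KO} hold for every digraph on a vertex set $W$ such that $(W,W)$ is $\beta$-expanding and $1/|W|\ll\beta$.
\end{cor}

\begin{proof}
Take $\delta=\beta$, $\nu=\beta\tau$ and $n=|W|$. Given $S$ with $\tau n\le|S|\le(1-\tau)n$, let $T$ be the set of vertices with fewer than $\nu n$ in-neighbors in $S$. Either $T$ is empty, or $e(S,T)<\beta|S||T|$ and hence $|S|+|T|<(1-\beta)n$. In both cases $n-|T|\ge|S|+\nu n$.
\end{proof}

The next lemma closes a linear forest into a Hamilton cycle. The method of merging cycles one pair at a time comes from \cite{KO}.

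\begin{lem}\label{lem:close}
Let $D$ be a digraph, and let $F$ be a spanning directed linear forest on $V(D)$ whose edges need not belong to $D$. Suppose that the final vertices of $F$ are partitioned into $S_1,\dots,S_r$ and the initial vertices into $T_1,\dots,T_r$, so that
\begin{itemize}
\item each $(S_i,T_i)$ is $\beta$-expanding in $D$, with $|S_i|=|T_i|$ and $1/|S_i|\ll\beta$, and
\item for each $i<r$, some path of $F$ starts in $T_i$ and ends in $S_{i+1}$.
\end{itemize}
Then $F$ can be extended to a Hamilton cycle by adding edges of $D$.
\end{lem}

\begin{proof}
Add a perfect matching $M_i$ from $S_i$ to $T_i$ for each $i$. The result is a spanning union of disjoint cycles. For $i=1,\dots,r$ do the following. Delete $M_i$, which breaks the cycles that used it into paths from $T_i$ to $S_i$. Form a digraph on these paths, joining one path to another if $D$ has an edge from the end of the first to the start of the second. This is the pair $(S_i,T_i)$ with at most one edge removed at each vertex. By Lemma \ref{lem:robust}\ref{it:delete} and Corollary \ref{cor:KO} it has a Hamilton cycle, and we take the corresponding edges as the new $M_i$.

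This step puts all of $S_i\cup T_i$ on one cycle, and never separates two vertices that shared a cycle. By the second hypothesis, only one cycle is left at the end.
\end{proof}

We also use the directed form of Alon's asymptotic bound \cite{Alon}, \cite[Section 5.5]{AS}. It is stated there for regular digraphs, and every digraph embeds in a regular one with the same maximum semidegree.

\begin{thm}\label{thm:alon}
The edges of a digraph with all semidegrees at most $r$ can be partitioned into $r+o(r)$ linear forests, as $r\to\infty$.
\end{thm}

\section{Hamilton Decompositions with Prescribed Matchings}\label{sec:block}

Throughout this section $t$ is even, $s=\eps k$, $\ell=\lambda k$, and
\begin{equation}\label{eq:constants}
1/k\ll\eta\ll\gamma\ll p\ll\lambda\ll\eps\ll1/t\ll\beta,\,1/C .
\end{equation}
We consider a graph $H$ on a set $U$ of $n\le Ck$ vertices, with a $\beta$-expanding pair $(A,B)$ of one of two kinds. In the \term{plain} case $A=B=U$. In the \term{bipartite} case $A$ and $B$ are the sides of a bipartition of $H$, and $|A|=|B|$.

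Indices $a,b,g,h$ are taken modulo $t$. The pair $(a,b)$ is \term{admissible} if we are in the plain case or $a-b$ is odd.

\begin{definition}
A \term{frame} is a partition of $U$ into equal parts $P_1,\dots,P_t$ with the following properties. In the bipartite case the odd parts lie in $A$ and the even parts in $B$. For every admissible $(a,b)$ the pair $(P_a,P_b)$ is $\beta$-expanding, and every vertex of $P_a$ has $2\kappa k\pm\eta k$ neighbors in $P_b$, where $\kappa=|P_1|/|A|$.
\end{definition}

The edges of the matchings $Q_c$ below are \term{virtual}. They join arbitrary pairs of vertices, and are regarded as distinct from each other and from the edges of $H$. We call the indices $c\in[k]$ \term{colors}.

\begin{prop}\label{prop:block}
Let $P_1,\dots,P_t$ be a frame, and let $Q_1,\dots,Q_k$ be matchings on $U$ such that:
\begin{enumerate}
\item Every $v\in U$ is covered by exactly $2k-\deg_H(v)$ of the matchings, and this number is at most $\eta k$.
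\item Every $Q_c$ has at most $\eta k$ edges, and covers equally many vertices of $A$ and $B$.
\item There are disjoint sets $I_1,\dots,I_t$ of $s$ colors each, such that $Q_c$ avoids $P_g\cup P_{g+1}$ whenever $c\in I_g$.
\end{enumerate}
Then $E(H)$ can be partitioned into $H_1,\dots,H_k$ so that each $H_c\cup Q_c$ is a Hamilton cycle on $U$.
\end{prop}

\begin{rmk}
Without prescribed edges, Hamilton decompositions of expanders are due to \cite{KO}, and to Granet \cite{Gra} in the bipartite case. Prescribed edges appear in \cite{CKLOT} for nearly complete and nearly complete bipartite graphs, and in \cite{GGKO} for approximate decompositions of expanders. Like these papers, we combine an approximate decomposition with an absorber. Our absorber makes all the colors in $I_g$ look the same after contraction, so that Theorem \ref{thm:KO} can be used as a black box.
\end{rmk}

We begin by orienting the edges. Note that $|A|=|B|\ge k$, since $H$ has minimum degree at least $k$.

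\begin{claim}\label{clm:orient}
The edges of $H$ and the virtual edges can be oriented so that all semidegrees equal $k$ and the resulting orientation $D$ of $H$ has the following properties. For admissible $(a,b)$, every vertex of $P_a$ has $\kappa k\pm\eta k$ out-neighbors and $\kappa k\pm\eta k$ in-neighbors in $P_b$. The pairs $(A,B)$, $(B,A)$ and all admissible $(P_a,P_b)$ are $\beta_1$-expanding in $D$, where $\beta_1$ depends only on $\beta$.
\end{claim}

\begin{proof}
Take a maximal family of edge-disjoint $4$-cycles in $H$, each of which lies in one part or alternates between two. The other edges of $H$ form at most $t^2$ graphs without $4$-cycles, so there are $O(n^{3/2})$ of them. Pair up the $2k$ edges at each vertex as follows. First pair the two edges of each chosen $4$-cycle. Then pair other edges of $H$ that lead to the same part for as long as possible, and pair the rest arbitrarily.

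These pairings partition all the edges into closed trails. Give each trail an independent random direction. All semidegrees equal $k$, and the edges of $H$ from a vertex to a part are split evenly, up to one edge. By Hoeffding's inequality for the $4$-cycles and a union bound, w.o.p.\ $e_D(S,T)=e_H(S,T)/2\pm n^{7/4}$ for all $S,T\subseteq U$. Observation \ref{obs:criterion} now gives the expansion.
\end{proof}

In the bipartite case $Q_c$ has as many edges inside $A$ as inside $B$. So in either case it has as many tails in $A$ as heads in $B$, and as many tails in $B$ as heads in $A$. Let $F$ be a spanning linear forest consisting of $Q_c$ and edges between $A$ and $B$. Its \term{end pairs} are
\[
(\text{final vertices in }A,\ \text{initial vertices in }B),\qquad
(\text{final vertices in }B,\ \text{initial vertices in }A),
\]
which coincide in the plain case. Each end pair has sides of equal size. Hence Lemma \ref{lem:close} applies to $F$ as soon as its end pairs are large and expanding and $F$ has an isolated vertex in $B$.

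Next we set aside two sparse digraphs. Fix bijections $\varphi_g:P_g\to P_{g+1}$. Independently place each edge of $D$ in at most one of $R$ and $\Gamma$. Every edge goes to $\Gamma$ with probability $p$. An edge from $P_g$ to $P_{g+1}$ goes to $R$ with probability $(\eps+\lambda-p-\gamma)/\kappa$, unless it has the form $v\varphi_g(v)$. No other edge goes to $R$. By Chernoff's inequality and Lemma \ref{lem:robust}\ref{it:delete},\ref{it:edges}, we may fix an outcome with these properties:
\begin{itemize}
\item The semidegrees of $R$ are $s+\ell-(p+\gamma)k\pm2\eta k$. The pairs $(P_g,P_{g+1})$ are $\beta_2$-expanding in $R$, where $\beta_2$ depends only on $\beta$ and $\eps$.
\item The semidegrees of $\Gamma$ are $pk\pm2\eta k$. All the pairs in Claim \ref{clm:orient} are $\beta_3$-expanding in $\Gamma$, where $\beta_3$ depends only on $\beta$ and $p$.
\end{itemize}

Call the colors in $\bigcup_gI_g$ \term{absorbing}. Call $\ell$ of the others \term{covering}, and the remaining $k'=k-ts-\ell$ colors \term{bulk}. The next three claims treat these in turn, and each uses only edges of $D$ that are still unused.

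\begin{claim}\label{clm:absorb}
Using disjoint sets of edges of $D-R-\Gamma$, we can extend every $Q_c$ with $c\in I_g$, $g\in[t]$, to a spanning linear forest $F_c$ that consists of one path from $\varphi_g(v)$ to $v$ for each $v\in P_g$.
\end{claim}

\begin{proof}
Build the forests one by one. The unavailable edges of $D$ always have semidegrees at most $(t+3)s$. Let $\beta_1'$ be given by Lemma \ref{lem:robust} for $\beta_1$. After we delete any $\beta_1'|A|$ or fewer vertices, the pairs $(A,B)$ and $(B,A)$ are still $\beta_1'$-expanding in the available edges. Taking successive out-neighborhoods shows that any remaining vertex can reach any other in at most $1/\beta_1'+2$ steps.

Fix $v_0\in P_g$. For each other $v\in P_g$ choose such a path from $\varphi_g(v)$ to $v$, avoiding $V(Q_c)$, the other vertices of $P_g\cup P_{g+1}$, and the paths already chosen for $c$. In total at most $2\eta k+(1/\beta_1'+3)n/t\le\beta_1'|A|$ vertices are involved, so this is possible.

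Delete the vertices of these paths. Each path meets $A$ and $B$ equally often, so the sides remain equal. On the remaining vertices consider the forest formed by $Q_c$ and an auxiliary edge $v_0\varphi_g(v_0)$. Its end pairs are $\beta_1'$-expanding, so Lemma \ref{lem:close} extends it to a cycle through all the remaining vertices. Removing the auxiliary edge gives the path from $\varphi_g(v_0)$ to $v_0$.
\end{proof}

Counting virtual edges, these forests use exactly $(t-1)s$ edges into and out of every vertex.

\begin{claim}\label{clm:bulk}
Using disjoint sets of edges of $D-R$, we can extend $Q_c$ to a Hamilton cycle for every bulk color $c$. The edges taken from $\Gamma$ have semidegrees at most $3\gamma k$.
\end{claim}

\begin{proof}
The unused part of $D-R-\Gamma$ has semidegrees $k'+\gamma k\pm5\eta k$. By Theorem \ref{thm:alon} it decomposes into $k'+\gamma k+6\eta k$ spanning linear forests. Each vertex is final in at most $11\eta k$ of them, and initial in at most $11\eta k$. Hence at least $k'+\gamma k/2$ of the forests have at most $\sqrt\eta\,k$ paths. Call these good.

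Treat the bulk colors one at a time. For color $c$, choose uniformly a good forest $F$ that has not been chosen before. Delete its edges that meet $V(Q_c)$ and add $Q_c$. This gives a linear forest $F'$ with at most $2\sqrt\eta\,k$ paths. Then delete each edge of $F'-Q_c$ independently with probability $\gamma$, obtaining $F''$. We try to close $F''$ with the unused part $\Gamma'$ of $\Gamma$. We stop if this fails, or if a semidegree of $\Gamma-\Gamma'$ exceeds $3\gamma k$.

We first show that w.o.p.\ the closing succeeds. Let $S_0$ and $T_0$ be the sets of tails and heads of the edges of $F'-Q_c$ that go from $A$ to $B$. They omit at most $3\sqrt\eta\,k$ vertices of $A$ and of $B$. The tails and heads of those edges that are then deleted form $\gamma$-random subsets $S_1\subseteq S_0$ and $T_1\subseteq T_0$. By Lemma \ref{lem:robust}\ref{it:delete},\ref{it:vertices}, w.o.p.\ $(S_1,T_1)$ is expanding in $\Gamma'$, with a constant depending only on $\beta_3$. By Chernoff's inequality, w.o.p.\ every vertex of $A$ sends edges of $\Gamma'$ to at least a $\beta_3/3$-fraction of $T_1$, and every vertex of $B$ receives edges from at least a $\beta_3/3$-fraction of $S_1$. The first end pair of $F''$ arises from $(S_1,T_1)$ by adding at most $2\sqrt\eta\,k$ vertices to each side. It is therefore expanding by Lemma \ref{lem:robust}\ref{it:add}. The second end pair is symmetric, and w.o.p.\ $F''$ has an isolated vertex in $B$. So Lemma \ref{lem:close} applies.

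It remains to bound the use of $\Gamma$. Color $c$ takes an edge of $\Gamma$ out of $v$ only if $v$ is final in $F''$. At most $2\eta k$ forests contain an edge from $v$ to $V(Q_c)$. So if $v\notin V(Q_c)$, then given the past, $v$ is final in $F''$ with probability at most
\[
\gamma+\frac{11\eta k+2\eta k}{\gamma k/2}\le2\gamma .
\]
Also, $v\in V(Q_c)$ for at most $\eta k$ colors. The same estimates hold for initial vertices. Comparison with a binomial variable shows that w.o.p.\ no semidegree of $\Gamma-\Gamma'$ ever exceeds $3\gamma k$.
\end{proof}

\begin{claim}\label{clm:cover}
The matchings $Q_c$ of the covering colors extend to edge-disjoint Hamilton cycles that together contain all the unused edges of $D-R$.
\end{claim}

\begin{proof}
Let $L$ be the set of unused edges of $D-R$, and let $Q$ be the set of virtual edges of the covering colors. All semidegrees of $R\cup L\cup Q$ equal $k-(t-1)s-k'=s+\ell$. Hence $L\cup Q$ has semidegrees at most $2pk$. By Claim \ref{clm:bulk}, $L$ has at least $\beta_3(n/t)^2/2$ edges from $P_a$ to $P_b$ for every admissible $(a,b)$.

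The \term{excess} of an edge set at $g$ is its number of tails in $P_g$ minus its number of heads in $P_{g+1}$. The set is \term{level} if all its excesses vanish. Both $R$ and $R\cup L\cup Q$ are level, and therefore so is $L\cup Q$.

We first enlarge each $Q_c$ to a level matching. Its excesses sum to zero, and in the bipartite case they do so over each parity class of indices. Suppose the excess at $g$ is positive. Then the excess is negative at some $h$ for which $(h,g+1)$ is admissible. Add an unused edge of $L$ from $P_h$ to $P_{g+1}$ that is disjoint from the current matching. Each color needs at most $\eta k$ additions, so at most $9\eta k^2$ edges are ever excluded, and a suitable edge always exists.

The rest $L'$ of $L$ is level, and still has $\Omega(k^2)$ edges from $P_a$ to $P_b$ for each admissible $(a,b)$. Represent each such edge by an arc from $a$ to $b-1$. In the resulting multidigraph on $[t]$, in-degrees equal out-degrees, so it decomposes into cycles and loops. Thus $L'$ can be partitioned into level sets of at most $t$ edges.

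Choose such a partition with the fewest pairs of edges that lie in the same set and share a vertex. Suppose that an edge $e$ shares a vertex with another edge of its set $E$. Only $O(k)$ edges lie in sets that meet $V(E)$. Hence some edge $e'$, with its tail and head in the same parts as those of $e$, lies in a set that is vertex-disjoint from $E$. Exchanging $e$ and $e'$ improves the partition. It follows that all the sets are matchings.

Now distribute these small matchings among the covering colors. Give each one to a color whose current matching is vertex-disjoint from it and has fewer than $\sqrt p\,k$ edges. At most $8tpk+2\sqrt p\,n<\ell$ colors are excluded at each step. In the end every covering color has a level matching with at most $2\sqrt p\,k$ edges, and these matchings partition $L\cup Q$.

Finally, regard each matching as a spanning forest and close it with unused edges of $R$. In Lemma \ref{lem:close}, let $S_g$ be the final vertices in $P_g$ and $T_g$ the initial vertices in $P_{g+1}$. These sets have equal size because the matching is level. The used edges of $R$ have semidegrees at most $\ell$, so $(S_g,T_g)$ is expanding by Lemma \ref{lem:robust}\ref{it:delete}. An isolated vertex in $P_{g+1}$ is a path from $T_g$ to $S_{g+1}$.
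\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:block}]
After Claim \ref{clm:cover}, the unused edges form a digraph $R'\subseteq R$ with all semidegrees equal to $s$. Define a digraph $D_g$ on $P_g$ by joining $u$ to $v$ when $u\varphi_g(v)\in R'$. It has no loops, by the definition of $R$, and its semidegrees equal $s$. By Lemma \ref{lem:robust}\ref{it:delete} and Corollary \ref{cor:KO}, it decomposes into $s$ Hamilton cycles. Assign one of them to each $c\in I_g$. Since $F_c$ links $\varphi_g(v)$ to $v$ for every $v\in P_g$, the corresponding edges of $R'$ extend $F_c$ to a Hamilton cycle on $U$. Every edge of $H$ has now been used exactly once.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Outline}

We reduce to a $(2k-1)$-regular graph, which must be split into $k$ linear forests. In such a decomposition each vertex has degree one in exactly one forest. We think of the vertex as holding a \term{token}, which it gives to that color. The steps are as follows.
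\begin{enumerate}
\item Lemma \ref{lem:structure} divides the graph into blocks and a sparse skeleton.
\item We color the skeleton so that each color meets the two sides of a bipartite block almost equally often. Some colors avoid parts of the frames, as Proposition \ref{prop:block} requires (Claims \ref{clm:systems} and \ref{clm:groups}).
\item A color needs one token in a plain block if it meets the block an odd number of times, and two otherwise. We arrange that a block with $2k-j$ vertices has at least $j$ odd colors (Claim \ref{clm:parity}).
\item Consequently every color can receive a token in every block (Claim \ref{clm:tokens}).
\item We apply Proposition \ref{prop:block} to the blocks in succession. As in \cite{CKLOT}, the paths built so far are represented by virtual edges. The tokens prevent cycles from forming.
\end{enumerate}

\subsection{The proof}

Put $k=\lceil(\Delta+1)/2\rceil$, $d=2k-1\ge\Delta$ and $C=2/\alpha+14$. We start with a standard reduction.

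\begin{claim}
$G$ is a subgraph of a $d$-regular graph on at most $Ck$ vertices.
\end{claim}

\begin{proof}
Add $6d$ or $6d+1$ isolated vertices so that the order is even. On this vertex set take a supergraph of maximum degree at most $d$ with as many edges as possible. The vertices of degree less than $d$ form a clique, so there are at most $d$ of them. Thus at least $5d^2/2$ edges are new.

If the graph is not regular, choose vertices $u,v$ of degree less than $d$, distinct if possible. If $u=v$, then by parity its degree is at most $d-2$. At most $2d^2$ edges meet $u$, $v$ or their neighbors, so some new edge $xy$ does not. Replacing $xy$ by $ux$ and $vy$ contradicts maximality.
\end{proof}

From now on $G$ is $d$-regular. For each $\beta_*\in(0,1)$, choose $\beta\ll\beta_*$ and then constants as in \eqref{eq:constants}, and set $f(\beta_*)=\eta^3$. Apply Lemma \ref{lem:structure}, and fix the constants that belong to the value $\beta_*$ it returns. Only finitely many values are possible, so we may assume that $k$ is large enough for \eqref{eq:constants}.

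Counting edges gives $|V_i|=|V_{i^*}|\pm C\eta^3k$. Move at most $C\eta^3k+t$ vertices from each class to $X$, so that $|V_i|=|V_{i^*}|$ and this number is divisible by $t$. We call $V_i\cup V_{i^*}$ a \term{block}. It is plain if $i=i^*$ and bipartite otherwise, and its \term{block graph} consists of the edges between $V_i$ and $V_{i^*}$. By Lemma \ref{lem:robust}\ref{it:delete}, the pairs $(V_i,V_{i^*})$ are still expanding, with a constant depending only on $\beta_*$.

Attach a new pendant vertex to each $x\in X$, and let $V_0$ be the set of new vertices. The \term{skeleton} $J$ consists of the pendant edges and all edges of $G$ outside the block graphs. We have
\[
|X|\le\eta^2k,\qquad \deg_J(x)=2k\ \ (x\in X),\qquad \deg_J(v)\le\eta^2k\ \ (v\notin X).
\]
In particular $|V_i|\ge d-\eta^2k$ for $i\ge1$. For $J'\subseteq J$ write $w_i(J')=\sum_{v\in V_i}\deg_{J'}(v)$.

A \term{path system} is a subgraph of $J$ in which every $x\in X$ has degree two and at most one neighbor in $X$, and every other vertex has degree at most one. Every path system is a linear forest. The balancing step in the next claim is a recoloring argument of the kind used for equitable edge colorings (cf.\ \cite{HdW}).

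\begin{claim}\label{clm:systems}
Let $J'\subseteq J$ have degree $2q$ at every vertex of $X$, where $q\ge s$. Then $J'$ decomposes into $q$ path systems such that for every $i$, the values of $w_i$ on any two of them differ by at most $2$. In particular these values are at most $2C\eta^2k/\eps$.
\end{claim}

\begin{proof}
Split each $x\in X$ into two copies of degree $q$, placing all edges inside $X$ at the first copies. In a proper $q$-edge-coloring of the split graph every copy sees every color. The color classes therefore give path systems.

To find such a coloring, first color greedily the edges with both ends or neither end in $X$, using each color at most $\eta k$ times. At most $2\eta^2k+C\eta k<q$ colors are excluded at each step. Then treat the copies one by one. At a copy, the number of uncolored edges equals the number of missing colors, and is at least $q-\eta^2k$. Each of these edges conflicts with at most $\eta^2k$ colors, and each color with at most $3\eta k$ of the edges. By Hall's theorem the edges can be matched to the colors.

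Among all proper $q$-edge-colorings choose one that minimizes $\sum_{i,c}w_i(c)^2$, where $w_i(c)$ counts the vertices of $V_i$ that see $c$, and $0\le i\le m$. Fix colors $c,c'$, put $\delta_j=w_j(c)-w_j(c')$, and suppose that $\delta_i\ge3$. Call a vertex positive if it sees $c$ but not $c'$, and negative in the opposite case. These vertices are the ends of the maximal paths colored with $c$ and $c'$. Within each class pair as many positive vertices with negative ones as possible. The unpaired vertices of $V_j$ then have the sign of $\delta_j$.

Start at an unpaired vertex of $V_i$ and follow its two-colored path. If the other end is paired, continue from its partner, and so on, until we reach an unpaired vertex in some class $V_j$. Exchange $c$ and $c'$ on all the paths traversed. The changes at paired vertices cancel. If $j\ne i$, then $|\delta_i|$ decreases and $|\delta_j|$ does not increase. If $j=i$, then $\delta_i$ becomes $\delta_i-4$, which is smaller in absolute value. All the sums $w_h(c)+w_h(c')$ are unchanged, so this contradicts minimality.
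\end{proof}

We next reserve a few edges for correcting parities. In every plain block $U$ with $|U|<2k$, choose one vertex $u$. It has at least $d-(|U|-1)=2k-|U|$ neighbors outside $U$. Mark exactly $2k-|U|$ of the corresponding edges.

A marked edge with no end in $X$ forms a path by itself. At each $x\in X$, pair the marked edges into paths of length two. If one is left over, pair it with the pendant edge at $x$. We call all the resulting paths \term{escape paths}. They are edge-disjoint, and there are at most $m\eta^2k$ of them. The marked edges at $x$ come from different blocks, so no escape path has both ends in one block. Each plain block $U$ contains an end of at least $2k-|U|$ escape paths.

Given a frame for every block, let $Z_g$ be the union of the sets $P_g\cup P_{g+1}$ over all blocks, for $g\in[t]$. Set $Z_{t+1}=\emptyset$.

\begin{claim}\label{clm:groups}
There are frames for the blocks, and edge-disjoint graphs $J_1,\dots,J_{t+1}\subseteq J$ containing no edge of an escape path, with the following properties. The graph $J_g$ has degree $2s$ on $X$ and degree zero on $Z_g$, and
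\[
w_i(J_g)=\eps w_i(J)\pm5K^2s\qquad\text{for all }i\in[m],
\]
where $K$ depends only on $C$.
\end{claim}

\begin{proof}
Call $V_i$ \term{heavy} for $x\in X$ if $x$ has at least $k/t$ neighbors in $V_i$. Every $x$ has a heavy class. An edge of $J$ is \term{light} unless it joins some $x\in X$ to a class that is heavy for $x$. Each vertex meets at most $(m+1)k/t$ light edges.

Partition $X$ according to the set of heavy classes. These parts and the sets $V_0,\dots,V_m$ are the \term{cells}. A \term{bundle} is the set of light edges between two given cells, or inside one. Let $K=K(C)$ bound the number of cells and the number of bundles. A bundle is \term{big} if it has at least $k$ edges.

Partition each plain block uniformly at random into $t$ equal parts, and each side of a bipartite block into $t/2$ equal parts. By Lemma \ref{lem:robust}\ref{it:vertices} and hypergeometric concentration, w.o.p.\ these partitions are frames. Also w.o.p., for every $g$, each $x\in X$ has at least $k/(2t)$ neighbors outside $Z_g$ in each of its heavy classes. For a big bundle $E$, the number of edge ends in $Z_g$ has mean at most $4|E|/t$. Its variance is at most
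\[
\sum_{v\notin X}\deg_E(v)^2\le2\eta^2k|E|\le2\eta^2|E|^2 .
\]
By Chebyshev's inequality we may therefore also assume that each $Z_g$ meets at most a quarter of the edges of each big bundle.

Now construct the graphs $J_g$ in order. From each big bundle $E$ choose $\lfloor\eps|E|\rfloor$ edges greedily. Avoid $Z_g$, the edges of escape paths, the edges already used, and those vertices of $X$ that already have at least $s/K$ edges of $E$ in $J_g$. There are at most $2K|E|/k$ such vertices. The proportion of $E$ that is excluded is thus at most
\[
\frac14+2m\eta^2+(t+1)\eps+\frac{2K(m+1)}{t}<1 .
\]
Take no edges from the other bundles. Every bundle $E$ has now contributed $\eps|E|\pm s$ edges, and the degrees on $X$ are at most $2s$.

Consider a cell $Y\subseteq X$ whose heavy classes are indexed by $I$. Its vertices have degree $2k$ in $J$. So the number of edges needed to raise all their degrees in $J_g$ to $2s$ is $\eps\sum_{i\in I}e(Y,V_i)\pm2Ks$. Write this number as a sum of nonnegative integers $a_i=\eps e(Y,V_i)\pm3Ks$ over $i\in I$. Label the missing edge ends at $Y$ arbitrarily, using the label $i$ exactly $a_i$ times. For each missing end at $x$ with label $i$, add an unused edge from $x$ to $V_i\setminus Z_g$ that lies on no escape path. This is possible because $k/(2t)>2(t+1)s+2m\eta^2k$. Summing the errors over bundles and cells gives the estimate for $w_i(J_g)$.
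\end{proof}

Decompose each of $J_1,\dots,J_{t+1}$ into $s$ path systems by Claim \ref{clm:systems}. Denote the systems obtained from $J_g$ by $F_c$, $c\in I_g$, where $I_1,\dots,I_{t+1}\subseteq[k]$ are disjoint. A color $c$ is \term{odd} at a plain block $V_i$ if $w_i(F_c)$ is odd.

\begin{claim}\label{clm:parity}
We can modify at most $2m\eta^2k$ of the systems $F_c$ with $c\in I_{t+1}$, each by adding and removing at most four edges in total, so that every plain block $U$ has at least $2k-|U|$ odd colors. The $F_c$ remain edge-disjoint path systems.
\end{claim}

\begin{proof}
Treat the escape paths one at a time. For a path $\pi$, choose two colors $c,c'\in I_{t+1}$ that have not been chosen before and cover neither end of $\pi$. If $\pi$ has a middle vertex $x$, we also require that $x$ has no neighbor in $X$ in $F_c$ or $F_{c'}$. These conditions exclude at most $(2m+3)\eta^2k$ colors.

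If $\pi$ has a middle vertex $x$, replace the two edges of $F_c$ at $x$ by two unused edges from $x$ into a single heavy class. Choose them outside the escape paths, with ends that are neither covered by $F_c$ nor on $\pi$. There are at least $k/t$ candidates, and fewer than $3(t+1)s$ are excluded. Do the same for $F_{c'}$.

To \term{insert} $\pi$ into one of these systems, remove the two edges at the middle vertex of $\pi$, if there is one, and add $\pi$. The result is a path system. Its parity changes at a plain block exactly when that block contains an end of $\pi$.

We have three options: insert $\pi$ into $F_c$, into $F_{c'}$, or into neither. At a plain block containing an end of $\pi$, the options give three different pairs of parities. So at most one of them leaves both colors even there. There are at most two such blocks, and hence some option gives each of them an odd color in $\{c,c'\}$. Take that option. Different escape paths use different colors, which proves the claim.
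\end{proof}

The edges of $J$ that are still unused form a graph $J_0$ with degree $2(k-(t+1)s)$ on $X$. Decompose it by Claim \ref{clm:systems} into path systems $F_c$, indexed by the set $I_0$ of remaining colors. Now $F_1,\dots,F_k$ partition $J$.

\begin{claim}\label{clm:tokens}
Every block $U$ can be partitioned into nonempty sets $T_1,\dots,T_k$, of size bounded in terms of $C$, such that:
\begin{enumerate}
\item $F_c$ covers no vertex of $T_c$, and $T_c\cap Z_g=\emptyset$ whenever $c\in I_g$ and $g\in[t]$.
\item Let $W_c$ consist of $T_c$ and the vertices of $U$ covered by $F_c$. Then $|W_c|$ is even, and if $U$ is bipartite then $W_c$ meets its two sides equally.
\end{enumerate}
\end{claim}

\begin{proof}
The set $T_c$ consists of the vertices that give their tokens to $c$. We first decide how many tokens each color receives from each class.

Suppose that $U=V_i$ is plain. Give one token to each odd color and two to each other color. By Claim \ref{clm:parity} this takes at most $|U|$ tokens. The number taken has the parity of $w_i(J)=d|U|-2|E(G[U])|$, which is the parity of $|U|$. Distribute the remaining tokens in pairs, as evenly as possible.

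Suppose that $U=V_i\cup V_{i^*}$ is bipartite. Write $b(J')=w_i(J')-w_{i^*}(J')$ and $b_c=b(F_c)$. Since $G$ is regular and $|V_i|=|V_{i^*}|$, we have $\sum_cb_c=b(J)=0$. If $b_c\ne0$, give $c$ exactly $|b_c|$ tokens from the side on which $F_c$ covers fewer vertices. If $b_c=0$, give it one token from each side. Both sides pay the same number of tokens, namely
\[
\frac12\sum_c|b_c|+|\{c:b_c=0\}|\le\sum_c\max\{1,|b_c|/2\}.
\]

To bound this sum, consider the systems in a group $I_g$ before the modifications of Claim \ref{clm:parity}, and let $\mu_g=b(J_g)/|I_g|$. By Claim \ref{clm:systems} the numbers $b_c$ in this group lie in an interval of length $4$. Their mean is $\mu_g$ and their variance is at most $4$. Since $|y|/2\le1+y^2/16$ for all real $y$,
\[
\sum_{c\in I_g}\max\{1,|b_c|/2\}
\le\sum_{c\in I_g}\left(1+\frac{(b_c-\mu_g)^2}{16}+\frac{|\mu_g|}{2}\right)
\le\frac54|I_g|+\frac{|b(J_g)|}{2}.
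\]
By Claim \ref{clm:groups}, $|b(J_g)|\le10K^2s$ for $g\ge1$. The modifications change the numbers $b_c$ by at most $16m\eta^2k$ in total, and so $|b(J_0)|\le11(t+1)K^2s$. Thus each side pays at most
\[
\frac54k+11(t+1)K^2s+8m\eta^2k<\frac32k<|V_i|
\]
tokens. Distribute the remaining ones as evenly as possible, in pairs with one token on each side. In both cases the number of tokens of each color is at most some $K'=K'(C)$.

It remains to match the vertices of each class $V_i$ to the $|V_i|$ places just allotted. Condition (a) bars a vertex from at most $K'(\eta^2k+2s)$ places, and bars at most $\eta k+2|V_i|/t$ vertices from a place. Both numbers are less than $|V_i|/2$, so Hall's theorem gives the matching.
\end{proof}

We now add the block graphs to the forests $F_1,\dots,F_k$, one block at a time. Let $U$ be the next block and $H$ its block graph. Suppose that the current $F_c$ are linear forests. Earlier blocks have contributed no edges at $U$, so each vertex of $U$ has degree at most one in each $F_c$.

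Define a perfect matching $Q_c$ of virtual edges on the set $W_c$ from Claim \ref{clm:tokens}. First join any two vertices of $U$ that are the two ends of one path of $F_c$. Then pair the remaining vertices of $W_c$ arbitrarily. Since $T_c$ is nonempty, $Q_c$ has at least one edge of the second kind.

A vertex $v\in U$ lies in exactly $\deg_J(v)+1=2k-\deg_H(v)$ of the sets $W_c$, and this is at most $\eta k$. Claims \ref{clm:systems}--\ref{clm:tokens} show that $|Q_c|\le\eta k$, that $Q_c$ meets the two sides equally, and that $Q_c$ avoids $P_g\cup P_{g+1}$ for $c\in I_g$ and $g\in[t]$. Proposition \ref{prop:block} therefore partitions $H$ into $H_1,\dots,H_k$ so that each $H_c\cup Q_c$ is a Hamilton cycle on $U$.

The graph $F_c\cup H_c$ has maximum degree at most two. A cycle in it would consist of edges of $H_c$ and entire paths of $F_c$ with both ends in $U$. Replacing those paths by their virtual edges would give a cycle in $H_c\cup Q_c$ with no edge of the second kind. This is impossible, since the only cycle in $H_c\cup Q_c$ uses all of $Q_c$. So $F_c\cup H_c$ is a linear forest, and we take it as the new $F_c$.

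After the last block, delete the vertices of $V_0$. What remains is a partition of $E(G)$ into $k=\lceil(\Delta+1)/2\rceil$ linear forests. \qed

\begin{thebibliography}{99}

\bibitem{AEH} J.~Akiyama, G.~Exoo, and F.~Harary, \emph{Covering and packing in graphs III: Cyclic and acyclic invariants}, Math. Slovaca \textbf{30} (1980), 405--417.

\bibitem{Alon} N.~Alon, \emph{The linear arboricity of graphs}, Israel J. Math. \textbf{62} (1988), 311--325.

\bibitem{AS} N.~Alon and J.~Spencer, \emph{The probabilistic method}, 4th ed., Wiley, 2016.

\bibitem{CDG} M.~Christoph, N.~Dragani\'c, A.~Gir\~ao, E.~Hurley, L.~Michel, and A.~M\"uyesser, \emph{New bounds for linear arboricity and related problems}, arXiv:2507.20500 (2025).

\bibitem{CKLOT} B.~Csaba, D.~K\"uhn, A.~Lo, D.~Osthus, and A.~Treglown, \emph{Proof of the 1-factorization and Hamilton decomposition conjectures}, Mem. Amer. Math. Soc. \textbf{244} (2016), no.~1154.

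\bibitem{DK} N.~Dragani\'c and M.~Krivelevich, \emph{Efficient Hamilton covers and linear arboricity of random graphs}, arXiv:2607.14881 (2026).

\bibitem{FFJ} A.~Ferber, J.~Fox, and V.~Jain, \emph{Towards the linear arboricity conjecture}, J. Combin. Theory Ser. B \textbf{142} (2020), 56--79.

\bibitem{FK} A.~Frieze and R.~Kannan, \emph{Quick approximation to matrices and applications}, Combinatorica \textbf{19} (1999), 175--220.

\bibitem{GS} Y.~Gao and S.~Shan, \emph{Linear arboricity of robust expanders}, arXiv:2405.18494 (2024).

\bibitem{GGKO} A.~Gir\~ao, B.~Granet, D.~K\"uhn, and D.~Osthus, \emph{Path decompositions of tournaments}, Proc. London Math. Soc. \textbf{126} (2023), 429--517.

\bibitem{GLS} R.~Glebov, Z.~Luria, and M.~Simkin, \emph{Perfect matchings in random subgraphs of regular bipartite graphs}, J. Graph Theory \textbf{97} (2021), 208--231.

\bibitem{GKO} S.~Glock, D.~K\"uhn, and D.~Osthus, \emph{Optimal path and cycle decompositions of dense quasirandom graphs}, J. Combin. Theory Ser. B \textbf{118} (2016), 88--108.

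\bibitem{Gra} B.~Granet, \emph{Hamilton decompositions of regular bipartite tournaments}, arXiv:2209.02988 (2022).

\bibitem{GL} V.~Gruslys and S.~Letzter, \emph{Cycle partitions of regular graphs}, Combin. Probab. Comput. \textbf{30} (2021), 526--549.

\bibitem{Har} F.~Harary, \emph{Covering and packing in graphs I}, Ann. New York Acad. Sci. \textbf{175} (1970), 198--205.

\bibitem{HdW} A.~J.~W. Hilton and D.~de Werra, \emph{A sufficient condition for equitable edge-colourings of simple graphs}, Discrete Math. \textbf{128} (1994), 179--201.

\bibitem{KLOS} D.~K\"uhn, A.~Lo, D.~Osthus, and K.~Staden, \emph{The robust component structure of dense regular graphs and applications}, Proc. London Math. Soc. \textbf{110} (2015), 19--56.

\bibitem{KO} D.~K\"uhn and D.~Osthus, \emph{Hamilton decompositions of regular expanders: a proof of Kelly's conjecture for large tournaments}, Adv. Math. \textbf{237} (2013), 62--146.

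\bibitem{KOT} D.~K\"uhn, D.~Osthus, and A.~Treglown, \emph{Hamiltonian degree sequences in digraphs}, J. Combin. Theory Ser. B \textbf{100} (2010), 367--380.

\bibitem{LP} R.~Lang and L.~Postle, \emph{An improved bound for the linear arboricity conjecture}, Combinatorica \textbf{43} (2023), 547--569.

\end{thebibliography}
\end{document}
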